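\documentclass[12pt]{amsart}
\usepackage[text={440pt,575pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathptmx,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eb}{\mathbf{e}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}

\title[Gordan's lemma up to symmetry]{Gordan's lemma up to symmetry:\\ a classification and sharp bounds}
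\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all lattices of finitely supported integer tensors, invariant under the infinite symmetric group, in which Gordan's lemma holds up to symmetry. In particular, the lemma holds in $\ZZ^{([c]\times\NN)}$ for every $c$, which extends Le's theorem for $c=1$, and it fails in $\ZZ^{(\NN^d)}$ for every $d\ge2$. For $c\ge2$, we bound the number of columns of the monoid generators by a polynomial of optimal degree in the entries of the cone generators. For $c=1$, we obtain a linear bound that is optimal up to an absolute constant.
\end{abstract}
\maketitle

\section{Introduction}

Gordan's lemma says that the lattice points of a finitely generated rational cone form a finitely generated monoid. It is the finiteness statement behind Hilbert bases and the normalization of toric varieties; see \cite{BG}. In algebraic statistics and commutative algebra, cones often come in families indexed by $n$ and carry an action of the symmetric group $\Sym(n)$. One then asks for a single finite set that generates the lattice points, up to symmetry, for all large $n$.

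Kahle, Le, and R\"omer \cite{KLR} set up a theory of such families and of their limits, which are invariant under the infinite symmetric group $\Sym$. Le and R\"omer \cite{LR21} proved an equivariant Gordan's lemma for nonnegative cones in $\RR^{(\NN)}$ and conjectured that nonnegativity is superfluous. Le confirmed this in \cite[Theorem 6.1]{Le}: if $C\subseteq\RR^{(\NN)}$ is generated by the orbits of a finite set $G\subseteq\ZZ^r$, then $C\cap\ZZ^{(\NN)}$ is generated by finitely many orbits. For pointed $C$, generators can be found in dimension $\max\{3r^2,\|\Hc_{3r^2}\|\}$, where $\|\Hc_n\|$ is the largest $\ell_1$-norm in the $n$-th local Hilbert basis \cite[Proposition 6.2]{Le}. Local-global principles and duality for invariant monoids in $\ZZ^{(\NN)}$ were developed further in \cite{LRV1,LRV2}.

These versions of Gordan's lemma concern vectors with a single row. Related finiteness theorems are known in larger spaces. Toric ideals of equivariant monomial maps with exponents in $\ZZ_{\ge0}^{([c]\times\NN)}$ are finitely generated up to symmetry \cite{DEKL}. Invariant lattices in $\ZZ^{(\NN^d\times[c])}$ are studied in \cite{LR24}, where they are shown to have finite equivariant Graver bases if $d=1$. To our knowledge, the corresponding question for Gordan's lemma has been open.

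\begin{problem}
In which $\Sym$-invariant lattices does Gordan's lemma hold up to symmetry? When it holds, how large must the generators be?
\end{problem}

We answer the first question for all invariant lattices of finitely supported integer tensors, and we answer the second with bounds of optimal order. Our results are the following.
\begin{itemize}
\item The equivariant Gordan's lemma holds for matrices with any number $c$ of rows. Suppose the cone has $m$ generators up to symmetry, with $N$ columns in total and entries of absolute value at most $\Delta$. Then the monoid is generated by matrices with $O_{c,N}(\Delta^{c\nu})$ nonzero columns, where $\nu=N-m+1$ (Theorem~\ref{t:Gordan}).
\item The lemma holds in an invariant lattice $L$ if and only if either no coordinate with two distinct indices occurs in $L$, or all invariant cones generated by elements of $L$ are linear spaces. In all other cases it fails already for a pointed cone generated by one orbit (Theorem~\ref{t:classification}).
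\item The exponent $c\nu$ is attained for all $c\ge2$ and $\nu\ge2$ (Theorem~\ref{t:lower}).
\item For $c=1$, the threshold $3r^2$ can be replaced by $4r-4$. The resulting bound $(4r-4)\max_{g\in G}\|g\|_1$ is optimal up to an absolute constant (Theorem~\ref{t:one-row} and Proposition~\ref{p:one-row}).
\end{itemize}
We do not determine the best multiplicative constants in these bounds.

The proofs in \cite{Le,LR21} merge two entries of an irreducible vector and show that the result is again irreducible. This step uses the ordering of $\ZZ$, and we use it only for one row. For several rows, we lift a lattice point to a fractional matching and decompose the lift. The passage to matchings and the separate treatment of heavily loaded columns come from Draisma, Eggermont, Krone, and Leykin \cite{DEKL}, whose matchings are integral. To control the fractional parts, we adapt two tools of block-structured integer programming: the structure of vertex solutions (compare \cite{BKO}) and the Steinitz lemma, as used in \cite{EHK,EW}. Our counterexamples are modeled on the cycles that obstruct Noetherianity in \cite[Proposition 5.2]{AH} and normality of edge rings in \cite{OH}.

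Section~\ref{s:prelim} fixes terminology. Section~\ref{s:Gordan} proves Gordan's lemma for matrices, and Section~\ref{s:class} contains the classification. Sections~\ref{s:lower} and~\ref{s:one-row} treat the sharp bounds for several rows and for one row, respectively. Two open problems are stated in Section~\ref{s:problems}.

\section{Symmetric cones, monoids, and lattices}
\label{s:prelim}

We write $\NN=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$, and $\Sym=\bigcup_n\Sym(n)$.

\subsection{Index sets}
An \emph{index set} $I$ is a finite disjoint union of sets $\NN^d$ with $d\ge0$. The group $\Sym$ acts diagonally on $I$, with finitely many orbits; here $\NN^0$ is a fixed point. For $x\in I$, let $V(x)\subseteq\NN$ be the set of entries of the tuple $x$. We call $|V(x)|$ the \emph{arity} of $x$ and put $I_n=\{x\in I\mid V(x)\subseteq[n]\}$.

Let $\RR^{(I)}=\bigcup_n\RR^{I_n}$ be the space of finitely supported real functions on $I$, and let $\ZZ^{(I)}$ be its group of integer points. We denote the standard pairing by $\langle\cdot,\cdot\rangle$, the Euclidean norm by $|\cdot|$, and the $\ell_1$-norm by $\|\cdot\|$. For a finite set $G$, put $\|G\|=\max_{g\in G}\|g\|$. If $w\in\RR^{I_r}$ and $\iota\colon[r]\to\NN$ is injective, then $\iota(w)$ means $\sigma(w)$ for any $\sigma\in\Sym$ extending $\iota$.

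For an orbit $O\subseteq I$, the \emph{orbit sum} $s_O(u)=\sum_{x\in O}u_x$ is an invariant linear form. We write $\bar u$ for the vector obtained from $u$ by setting all coordinates of arity at most one to zero.

The indices of arity at most one form a $\Sym$-set isomorphic to $[e]\sqcup([c]\times\NN)$ for some $e,c\ge0$. A vector supported on them is written as a matrix $u=(u_0;u_1,u_2,\dots)$ with \emph{fixed part} $u_0\in\RR^e$ and \emph{columns} $u_j\in\RR^c$, $j\ge1$. The group $\Sym$ permutes the columns.

\subsection{Cones and monoids}
Let $\Gamma$ be $\Sym$ or $\Sym(n)$. A set $G$ is a \emph{$\Gamma$-equivariant generating set} of a cone or monoid if the union $\Gamma(G)$ of its orbits is a generating set. When $\Gamma=\Sym$ we omit it from the terminology. A cone is \emph{pointed} if it contains no line. A nonzero element of a monoid in a pointed cone is \emph{irreducible} if it is not a sum of two nonzero elements of the monoid. Such elements belong to every generating set.

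To a finite set $G\subseteq\ZZ^{I_r}$ we attach
\[
C=\cone(\Sym(G)),\quad M=C\cap\ZZ^{(I)},\quad
C_n=\cone(\Sym(n)(G)),\quad M_n=C_n\cap\ZZ^{I_n}
\]
for $n\ge r$, and we set $C_n=M_n=\{0\}$ for $n<r$. Then $M=\bigcup_nM_n$. The \emph{stability index} $\ind(\M)$ of the chain $\M=(M_n)_{n\ge1}$ is the least $q$, if one exists, such that $M_{n'}$ is a $\Sym(n)$-equivariant generating set of $M_n$ whenever $n\ge n'\ge q$.

\begin{definition}
A \emph{lattice} is a subgroup of $\ZZ^{(I)}$. A $\Sym$-invariant lattice $L$ has the \emph{Gordan property} if the monoid $\cone(\Sym(G))\cap L$ is equivariantly finitely generated for every finite set $G\subseteq L$.
\end{definition}

In these terms, \cite[Theorem 6.1]{Le} says that $\ZZ^{(\NN)}$ has the Gordan property.

\section{Equivariant Gordan's lemma for matrices}
\label{s:Gordan}

In this section $I=[e]\sqcup([c]\times\NN)$ with $e\ge0$ and $c\ge1$. Let $G=\{g^1,\dots,g^m\}$, where $g^k\in\ZZ^{I_{r_k}}$ and $r_k\ge1$. Put
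\[
N=r_1+\dots+r_m,\qquad \nu=N-m+1,
\]
and let $\Delta\in\NN$ bound the absolute values of the entries in the columns of the $g^k$.

\begin{theorem}
\label{t:Gordan}
There is an integer $K\ge N$, depending only on $c$ and $N$, such that for $q=K\Delta^{c\nu}$ the finite set
\[
H=\ZZ^{I_q}\cap q\cdot\conv\big(\{0\}\cup\Sym(q)(G)\big)
\]
is a $\Sym(n)$-equivariant generating set of $M_n$ for all $n\ge q$. In particular, $M$ is equivariantly finitely generated and $\ind(\M)\le K\Delta^{c\nu}$.
\end{theorem}

Large generators appear even in small examples.

\begin{example}
Let $c=2$ and $e=0$. Let $g^1$ have the columns $(-2,3)$ and $(1,3)$, and let $g^2$ have the single column $(4,-1)$. The matrix with $81$ columns $(-1,2)$ and $52$ columns $(1,2)$ is irreducible in $M$. This is the case $c=r=2$, $a=3$ of the construction in Lemma~\ref{l:plane}.
\end{example}

\subsection{Fractional matchings}
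Fix $n\ge\max_kr_k$. Let $R=R_1\sqcup\dots\sqcup R_m$ with $R_k=\{k\}\times[r_k]$. For $i=(k,l)\in R$, let $b_i\in\ZZ^c$ be the $l$-th column of $g^k$.

A \emph{pair} $P=(A,t)$ consists of a matrix $A\in\RR_{\ge0}^{R\times[n]}$ and a vector $t\in\RR_{\ge0}^m$. Its \emph{loads}, \emph{defects}, and \emph{image} are
\begin{gather*}
\ell_{kj}(A)=\sum_{i\in R_k}A_{ij},\qquad
\partial_i(P)=\sum_{j=1}^nA_{ij}-t_k\quad(i\in R_k),\\
\pi(P)=\Big(\sum_kt_kg^k_0;\ \sum_iA_{i1}b_i,\ \dots,\ \sum_iA_{in}b_i\Big)\in\RR^{I_n}.
\end{gather*}
The pair is \emph{balanced} if all its defects vanish. It is \emph{admissible} if it is balanced and $\ell_{kj}(A)\le t_k$ for all $k,j$. It is \emph{integral} if its defects and its image are integral; the matrix $A$ itself need not be integral.

The next lemma is the real form of the description of matching monoids in \cite{DEKL}.

\begin{lemma}
\label{l:Birkhoff}
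The cone $C_n$ is the set of images of admissible pairs. If $(A,t)$ is admissible, then $\pi(A,t)$ is a nonnegative combination, with coefficient sum $\sum_kt_k$, of vectors $\iota(g^k)$, where each $\iota$ maps $[r_k]$ into the set of nonzero columns of $A$.
\end{lemma}

\begin{proof}
The incidence matrix of an injection $\iota\colon[r_k]\to[n]$, placed in the rows $R_k$, forms with $t=\eb_k$ an admissible pair with image $\iota(g^k)$. Nonnegative combinations of admissible pairs are admissible.

Conversely, let $(A,t)$ be admissible. If $t_k=0$, then the rows $R_k$ of $A$ vanish. Otherwise, these rows of $A/t_k$ have row sums $1$ and column sums at most $1$. By Birkhoff's theorem on the bipartite matching polytope \cite[Chapter 18]{Sch}, they form a convex combination of incidence matrices of injections.
\end{proof}

The \emph{weight} $\wt(A,t)$ is the sum of all entries of $A$ and $t$, plus the number of nonzero columns of $A$. It is subadditive and bounds the absolute value of every defect. For the rest of this section, $D=c!\,\Delta^c$, and the constants in $O(\cdot)$ depend only on $c$ and $N$.

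\begin{lemma}
\label{l:cut}
Every $u\in M_n$ is the image of an admissible pair that is a sum of integral pairs of the following three kinds:
\begin{enumerate}[(a)]
\item \emph{blocks}, which have weight $O(D)$ and nonnegative defects;
\item \emph{batches of type $k$}, for $k\in[m]$, which have weight $O(1)$ and whose defects are at least $-2N$ on $R_k$ and zero elsewhere;
\item one \emph{remainder}, which has weight $O(D)$ and defects at least $-4N$.
\end{enumerate}
Moreover, every balanced sum of a subfamily of these pairs is admissible.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the lift.} Fix $t$ such that some admissible pair $(A,t)$ has image $u$. The matrices $A$ with this property form a polytope, and we take $A$ to be a vertex. Call column $j$ \emph{heavy} if $\ell_{kj}(A)>t_k/2$ for some $k$, and \emph{light} otherwise. Since $\sum_j\ell_{kj}(A)=r_kt_k$, there are at most $2N$ heavy columns.

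Let $\tau_j=\{i\mid A_{ij}>0\}$. Call a light column $j$ \emph{regular} if the family $(b_i)_{i\in\tau_j}$ is linearly independent. We claim that at most $N$ light columns are not regular. Otherwise, choose $N+1$ of them, and for each a nonzero linear relation $z_j\in\RR^R$ among the $b_i$ that is supported on $\tau_j$. The $z_j$ are linearly dependent. Suitable multiples of them are therefore the columns of a nonzero matrix $Z$ with zero row sums. If $Z$ has a nonzero entry in $R_k\times\{j\}$, then $t_k>0$ and $\ell_{kj}(A)\le t_k/2<t_k$. Hence $A\pm\varepsilon Z$ lies in the polytope for small $\varepsilon>0$, a contradiction.

\emph{Step 2: blocks.} Write $A=\lfloor A\rfloor+F$, taking integer parts entrywise. Then $\sum_iF_{ij}b_i\in\ZZ^c$ for every $j$. So a regular column of $F$ with $\tau_j=\tau$ represents an element of the group
\[
\Gamma_\tau=\Big\{x\in\RR^\tau\Bigm|\sum_{i\in\tau}x_ib_i\in\ZZ^c\Big\}\Big/\ZZ^\tau.
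\]
The order of $\Gamma_\tau$ is the greatest common divisor of the maximal minors of $(b_i)_{i\in\tau}$, which is at most $D$. Thus any $D$ elements of $\Gamma_\tau$ contain a nonempty subfamily with sum zero.

Removing such subfamilies repeatedly, we distribute all but at most $2^ND$ regular columns into disjoint sets $J$ with $|J|\le D$, such that the restriction $F_J$ of $F$ to the columns $J$ has integer row sums. The pairs $(F_J,0)$ are the blocks. They satisfy (a) and vanish on heavy columns. At most $3N+2^ND$ columns of $F$ remain unused.

\emph{Step 3: batches.} Fix $k$ and put
\[
\beta=\max\{0,\lfloor t_k/(2N)\rfloor-1\},\qquad t_k^*=t_k-2N\beta.
\]
Then $t_k^*<4N$. If $\beta\ge1$, then also $t_k^*\ge2N$ and $t_k\le6N\beta$. Let $\kappa_j=2N$ for heavy $j$ and $\kappa_j=N$ for light $j$, so that $\ell_{kj}(A)\le\kappa_jt_k/(2N)$.

Regard the rows $R_k$ of $\lfloor A\rfloor$ as a sum of matrix units. From column $j$, select $\kappa_j\beta$ units, or all units if there are fewer. List the selected units column by column and deal them cyclically into $\beta$ matrices $B$. Each $B$ receives at most $\kappa_j$ units from column $j$, and at most $6N^2$ units in total. The pairs $(B,2N\eb_k)$ are the batches of type $k$. They are integral and satisfy (b).

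Let $\ell_{kj}^*$ be $\ell_{kj}(A)$ minus the number of units selected from column $j$. We claim that
\begin{equation}
\label{e:rest}
\ell_{kj}^*\le t_k^*.
\end{equation}
This is clear if $\beta=0$, so let $\beta\ge1$. If all units of column $j$ were selected, then $\ell_{kj}^*\le r_k\le t_k^*$. Otherwise,
\[
\ell_{kj}^*\le\frac{\kappa_jt_k}{2N}-\kappa_j\beta=\frac{\kappa_j}{2N}\,t_k^*\le t_k^*.
\]

Only $O(1)$ units are unselected. Indeed, if $\beta=0$, there are at most $r_kt_k\le4N^2$ units altogether. If $\beta\ge1$, a column containing an unselected unit has load greater than $N\beta\ge t_k/6$. There are at most $6r_k$ such columns, and by \eqref{e:rest} each contains fewer than $4N$ unselected units.

\emph{Step 4: the remainder.} The remainder consists of the unused columns of $F$ and all unselected units, together with the vector $t^*=(t_k^*)_k$. It satisfies (c). It is integral because it is obtained from the integral pair $(A,t)$ by subtracting all blocks and batches.

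Finally, let $(A',t')$ be a balanced sum of a subfamily. Fix $k$ and $j$, and let $\beta'$ be the number of batches of type $k$ in the subfamily. If the remainder occurs, then \eqref{e:rest} gives
\[
\ell_{kj}(A')\le\kappa_j\beta'+\ell_{kj}^*\le2N\beta'+t_k^*=t_k'.
\]
Suppose that it does not occur, so that $t_k'=2N\beta'$. If $\beta'=0$, the rows $R_k$ of $A'$ vanish because the pair is balanced. If $\beta'\ge1$, then $\ell_{kj}(A')\le2N\beta'$ for heavy $j$, and $\ell_{kj}(A')\le N\beta'+r_k\le2N\beta'$ for light $j$. Hence $(A',t')$ is admissible.
\end{proof}

\subsection{Zero-sum decompositions}
We need two known facts. Part (i) below is due to Lambert \cite{La}, and part (ii) is \cite[Lemma 2]{EHK}. We recall the short arguments.

\begin{lemma}
\label{l:zero-sum}
Let $a,b\in\NN$.
\begin{enumerate}[(i)]
\item A finite family of nonzero integers in $[-a,b]$ with sum zero splits into zero-sum subfamilies, each with at most $a$ positive and at most $b$ negative terms.
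\item A finite family of vectors in $\ZZ^\rho\cap[-b,b]^\rho$ with sum zero splits into zero-sum subfamilies, each with at most $(2\rho b+1)^\rho$ terms.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that no nonempty proper subfamily has sum zero. In any ordering, the partial sums preceding the individual terms are then distinct.

For (i), take a positive term next whenever the current sum is at most $0$, and a negative term otherwise. The sums preceding positive terms lie in $(-a,0]$, and those preceding negative terms lie in $[1,b]$.

For (ii), the Steinitz lemma \cite{GS} provides an ordering in which all partial sums lie in $[-\rho b,\rho b]^\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Gordan}]
Let $u\in M_n$ and take the pairs given by Lemma~\ref{l:cut}. Their defects sum to zero. We merge them into balanced pairs in two stages.

Choose a row $i_k\in R_k$ for each $k$. For $k=1,\dots,m$ in turn, apply Lemma~\ref{l:zero-sum}(i) to those current pairs that have nonzero defect in row $i_k$, and replace each resulting subfamily by its sum. We show by induction that all weights remain $O(D)$.

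Before step $k$, no batch of type $k$ has been merged, since its defects in the rows $i_1,\dots,i_{k-1}$ vanish. Hence a current pair with negative defect in row $i_k$ is either a batch of type $k$ or the pair containing the remainder. In both cases this defect is at least $-4N$. So the lemma applies with $a=4N$ and $b=O(D)$. Each new pair is then the sum of at most $4N+1$ pairs of weight $O(D)$ and of $O(D)$ batches of weight $O(1)$. As there are only $m\le N$ steps, the assertion follows.

Now all defects vanish in the rows $i_1,\dots,i_m$ and are $O(D)$ in the other $N-m$ rows. Apply Lemma~\ref{l:zero-sum}(ii) with $\rho=N-m$ and merge once more. We obtain balanced integral pairs of weight
\[
O(D^{N-m})\cdot O(D)=O(\Delta^{c\nu})
\]
whose images sum to $u$. They are admissible by Lemma~\ref{l:cut}. Choose $K\ge N$ so that these weights are at most $q=K\Delta^{c\nu}$. For $n\ge q$, Lemma~\ref{l:Birkhoff} shows that each image lies in $\Sym(n)(H)$. Since $H\subseteq M_q$, the proof is complete.
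\end{proof}

\section{Lattices with the Gordan property}
\label{s:class}

We now allow an arbitrary index set $I$.

\begin{theorem}
\label{t:classification}
For a $\Sym$-invariant lattice $L\subseteq\ZZ^{(I)}$, the following are equivalent:
\begin{enumerate}[(i)]
\item $L$ has the Gordan property;
\item $\cone(\Sym(g))\cap L$ is equivariantly finitely generated for every $g\in L$ such that $\cone(\Sym(g))$ is pointed;
\item $L$ is supported on the indices of arity at most one, or all orbit sums vanish on $L$.
\end{enumerate}
\end{theorem}

Two special cases are worth recording. For the second, take $L=\ZZ Q$.

\begin{corollary}
Let $c,d\ge1$.
\begin{enumerate}[(i)]
\item The lattice $\ZZ^{(\NN^d\times[c])}$ has the Gordan property if and only if $d=1$.
\item If a monoid $Q\subseteq\ZZ^{([c]\times\NN)}$ is equivariantly finitely generated, then so is its normalization $\cone(Q)\cap\ZZ Q$.
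\end{enumerate}
\end{corollary}

The obstruction is easiest to see for directed graphs.

\begin{example}
Let $I=\NN^2$ and $G=\{\eb_{(1,2)}+\eb_{(2,3)}\}$. The incidence vector of a directed cycle of odd length $n\ge3$ is half the sum of its paths of length two, so it lies in $M$. A nonzero proper summand in $M$ would be a disjoint union of directed paths. Each of these has an even number of arcs, because the alternating sum of the entries along it must vanish. The same holds for the complementary summand, which is impossible for odd $n$. Thus all odd directed cycles are irreducible.
\end{example}

A general lattice need not contain single arcs. The next lemma provides a substitute. For $w\in\RR^{I_r}$ and $T\subseteq[r]$, put
\[
\omega_w(T)=\sum_{V(x)\subseteq T}\bar w_x^{\,2}.
\]
This number is zero if $|T|\le1$, and it equals $|\bar w|^2$ if $T=[r]$.

\begin{lemma}
\label{l:arc}
Suppose that $L$ violates condition (iii) of Theorem~\ref{t:classification}. Then there are an invariant linear form $s$, an integer $r\ge3$, and $w\in L\cap\ZZ^{I_r}$ such that
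\begin{enumerate}[(a)]
\item $s(w)>0$ and $\bar w\ne0$;
\item $\omega_w(T)<\dfrac{|T|-1}{r-1}\,|\bar w|^2$ for all $T\subseteq[r]$ with $2\le|T|<r$;
\item no nontrivial element of $\Sym(r)$ fixes $\bar w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be an orbit sum that does not vanish on $L$. A group is not the union of two proper subgroups, so there is $w_0\in L$ with $s(w_0)>0$ and $\bar w_0\ne0$. Say $w_0\in\ZZ^{I_{r_0}}$. Choose a prime $r>2^{r_0+1}$, identify $[r]$ with $\ZZ/r\ZZ$, and define
\[
\iota_y\colon[r_0]\to[r],\qquad \iota_y(l)=2^l+y\qquad(y\in\ZZ/r\ZZ).
\]
The differences $2^l-2^{l'}$ with $l\ne l'$ are distinct modulo $r$. Hence the images of two different maps $\iota_y$ share at most one point, and the vectors $\iota_y(\bar w_0)$ have disjoint supports. So $w'=\sum_y\iota_y(w_0)$ satisfies (a). It is also invariant under translations.

Let $T$ be as in (b). An index $x\in I_r$ with two distinct entries $a,a'$ has $r$ distinct translates. At most $|T\cap(T+a-a')|$ of them have all entries in $T$. This number is at most $|T|-1$, since $r$ is prime and $T$ is a nonempty proper subset. Summing over the translation orbits gives $\omega_{w'}(T)\le\frac{|T|-1}{r}|\bar w'|^2$. Thus $w'$ satisfies (b).

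Conditions (a) and (b) therefore define a nonempty open subset of the real span $E$ of $L\cap\ZZ^{I_r}$, and this subset is stable under positive scaling. For $\sigma\in\Sym(r)\setminus\{1\}$, the subspace $\{v\in E\mid\sigma(\bar v)=\bar v\}$ is proper. To see this, pick $a$ with $\sigma(a)\ne a$, and choose an injection $\iota\colon[r_0]\to[r]\setminus\{\sigma(a)\}$ such that $a$ occurs in an index in the support of $\iota(\bar w_0)$. Then $\sigma$ does not fix $\iota(\bar w_0)$. It remains to take a rational point of the open set outside these finitely many subspaces and to clear denominators.
\end{proof}

Fix $s,r,w$ as in the lemma, and let $n>r$. Choose injections $\iota_i\colon[r]\to\NN$, $i\in\ZZ/n\ZZ$, such that $\iota_i(r)=\iota_{i+1}(1)$ and there are no other coincidences among their values. Their images $S_i$ form a cycle. Put $w_i=\iota_i(w)$. The vectors $\bar w_i$ have disjoint supports.

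\begin{lemma}
\label{l:face}
There is a linear form $\psi$ on $\RR^{(I)}$ such that $\psi(\iota(w))\ge0$ for every injection $\iota\colon[r]\to\NN$, with equality if and only if $\iota=\iota_i$ for some $i$.
\end{lemma}

\begin{proof}
Let $z=\sum_i\bar w_i$ and $\psi(v)=|\bar w|^2s(v)-s(w)\langle z,v\rangle$. We have to compare $\langle z,\iota(w)\rangle$ with $|\bar w|^2$. Let $S$ be the image of $\iota$, and let $z_S$ be the restriction of $z$ to the indices $x$ with $V(x)\subseteq S$. Then
\[
\langle z,\iota(w)\rangle=\langle z_S,\iota(\bar w)\rangle\le|z_S|\,|\bar w|,
\qquad
|z_S|^2=\sum_i\omega_w(\iota_i^{-1}(S)).
\]
Draw a spanning path on each nonempty set $S\cap S_i$. A cycle in the union of these paths would pass through all $n$ points $\iota_i(r)$, which is impossible as $n>|S|$. So the union is a forest on $S$, and
\[
\sum_i\max\{|S\cap S_i|-1,0\}\le r-1.
\]
If $S$ is none of the $S_i$, then Lemma~\ref{l:arc}(b) gives $|z_S|<|\bar w|$, and hence $\psi(\iota(w))>0$. If $S=S_i$, then $z_S=\bar w_i$. In this case $\psi(\iota(w))\ge0$, with equality exactly when $\iota(\bar w)=\iota_i(\bar w)$. By Lemma~\ref{l:arc}(c), this means $\iota=\iota_i$.
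\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classification}]
The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii): Suppose that (iii) fails, and keep the notation above. Let $\gamma$ be the absolute value of a nonzero entry of $\bar w$. Define $\tau\colon[r]\to\NN$ by $\tau(l)=l+r-1$, and set
\[
g=w+2\gamma\,\tau(w),\qquad C=\cone(\Sym(g)).
\]
These do not depend on $n$, and $C$ is pointed because $s(g)>0$.

By Lemma~\ref{l:face}, $\psi$ is nonnegative on $C$. Moreover, $\psi(\sigma(g))=0$ exactly when $\sigma|_{[r]}=\iota_i$ and $\sigma\tau=\iota_{i'}$ for some $i,i'$. Since $\tau(1)=r$, this forces $i'=i+1$. Therefore
\[
C\cap\ker\psi=\cone\{w_i+2\gamma w_{i+1}\mid i\in\ZZ/n\ZZ\}.
\]
This face contains the lattice point $u=\sum_iw_i=\frac1{1+2\gamma}\sum_i(w_i+2\gamma w_{i+1})$.

Write $u$ as a sum of nonzero elements of $C\cap L$. Every summand $v$ lies in the face, so
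\[
v=\sum_i\mu_i(w_i+2\gamma w_{i+1}),\qquad
\bar v=\sum_i\lambda_i\bar w_i,\qquad
\lambda_i=\mu_i+2\gamma\mu_{i-1},
\]
with all $\mu_i\ge0$. As the $\bar w_i$ have disjoint supports, $\gamma\lambda_i$ is an integer, and the coefficients $\lambda_i$ of all summands add up to $1$. In particular, $2\gamma\mu_i\le\lambda_{i+1}\le1$. If $\mu_{i-1}=0$, then $\gamma\mu_i=\gamma\lambda_i$ is an integer in $[0,1/2]$, so $\mu_i=0$. Since $v\ne0$, it follows that all $\mu_i$ are positive. Thus $v$ has at least $n$ nonzero entries. As $n$ is arbitrarily large, $C\cap L$ has no finite equivariant generating set.

(iii)$\Rightarrow$(i): Let $G\subseteq L$ be finite and $C=\cone(\Sym(G))$.

Assume first that all orbit sums vanish on $L$. The group $\Sym(n)$ acts transitively on $O\cap I_n$ for each orbit $O$. Hence $\sum_{\sigma\in\Sym(n)}\sigma(g)=0$ for $g\in G\cap\ZZ^{I_n}$. So $C$ is a linear space and $C\cap L$ is a group. The groups $C\cap L\cap\ZZ^{I_n}$ form a submodule of the finitely generated FI-module $n\mapsto\ZZ^{I_n}$. Submodules of finitely generated FI-modules over $\ZZ$ are finitely generated \cite[Theorem A]{CEFN}. Thus finitely many orbits generate $C\cap L$ as a group. Together with their negatives, they generate it as a monoid.

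Now assume that $L$ consists of matrices $(u_0;u_1,u_2,\dots)$. Put $\Sigma(u)=(u_0,\sum_{j\ge1}u_j)$ and $\Lambda_0=\Sigma(L)$, and let $\Lambda\subseteq\ZZ^c$ be the group generated by all columns of elements of $L$. We claim that
\begin{equation}
\label{e:L}
L=\{u\mid\Sigma(u)\in\Lambda_0\text{ and }u_j\in\Lambda\text{ for all }j\ge1\}.
\end{equation}
Given $u\in L$, exchange the column $u_j$ with a zero column and subtract the result from $u$. This shows that $L$ contains all matrices with zero fixed part whose only nonzero columns are $u_j$ and $-u_j$. These matrices generate the group of all $u$ with columns in $\Lambda$ and $\Sigma(u)=0$, and \eqref{e:L} follows.

The linear map $\Phi(u)=(\Sigma(u);u_1,u_2,\dots)$ is injective and equivariant. By \eqref{e:L}, it identifies $C\cap L$ with $\Phi(C)\cap(\Lambda_0\times\Lambda^{(\NN)})$. After choosing bases of $\Lambda_0$ and $\Lambda$, and adding a zero row if $\Lambda=0$, we may apply Theorem~\ref{t:Gordan} to $\Phi(G)$. This proves (i).
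\end{proof}

\section{Optimality of the exponent}
\label{s:lower}

We return to matrices, now with no fixed part, and use the notation of Section~\ref{s:Gordan}.

\begin{theorem}
\label{t:lower}
Let $c,\nu\ge2$. There is $\kappa>0$ such that, for every sufficiently large $\Delta$, there is a set $G\subseteq\ZZ^{([c]\times\NN)}$ with the following properties:
\begin{enumerate}[(i)]
\item $m=c$, $N=\nu+c-1$, all entries have absolute value at most $\Delta$, and $C$ is pointed;
\item every equivariant generating set of $M$ contains a matrix with at least $\kappa\Delta^{c\nu}$ nonzero columns.
\end{enumerate}
In particular, $\ind(\M)\ge\kappa\Delta^{c\nu}$.
\end{theorem}

We first construct an example with two rows and larger entries. Put $r=\nu$, and let $a>r$ be an integer coprime to $r$. Set
\[
\alpha=1+a+\dots+a^{c-1},\qquad d=a^c,\qquad d'=1+a\alpha,\qquad p=a^c-a^{c-1}-1.
\]
Define vectors in $\ZZ^2$ by $b_{r+1}=(\alpha,-1)$ and
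\[
b_i=\big(1-(r-i)a^{c-1},\ a\big),\qquad
y_i=\big(1-(r-i)a^{c-2}(a-1),\ a-1\big)\qquad(i\in[r]).
\]
Direct computation gives
\begin{equation}
\label{e:atoms}
y_i=\frac pd\,b_i+\frac1d\,b_{i+1}\quad(i<r),\qquad
y_r=\frac d{d'}\,b_r+\frac1{d'}\,b_{r+1},
\end{equation}
as well as $\det(y_i,b_i)=1$ and $\det(b_l,b_i)>0$ for $i<l$. Thus $b_1,\dots,b_{r+1}$ lie in an open half-plane, in clockwise order.

Each $y_i$ is irreducible in $\cone(b_i,b_{i+1})\cap\ZZ^2$. Indeed, $\det(\cdot,b_i)$ takes nonnegative integer values on this monoid. So in a decomposition of $y_i$ into two summands, one summand is an integer multiple of the primitive vector $b_i$. It must be zero, because the coefficient of $b_i$ in \eqref{e:atoms} is less than $1$.

\begin{lemma}
\label{l:plane}
Let $G'$ consist of the matrix with columns $b_1,\dots,b_r$ and the matrix with the single column $b_{r+1}$. Then $M'=\cone(\Sym(G'))\cap\ZZ^{([2]\times\NN)}$ has an irreducible element with at least $d^2p^{r-2}$ nonzero columns.
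\end{lemma}

\begin{proof}
Consider a matrix $u$ with $n_i$ columns equal to $y_i$ for each $i\in[r]$, and with all other columns zero. Let $A$ be the matrix with rows $1,\dots,r+1$ whose columns record the coefficients in \eqref{e:atoms}. Its first $r$ row sums have a common value $T/d$ if and only if
\begin{equation}
\label{e:system}
pn_1=T,\qquad n_{i-1}+pn_i=T\quad(1<i<r),\qquad n_{r-1}+\frac{d^2}{d'}\,n_r=T.
\end{equation}
Put $Z_i=p^{i-1}-p^{i-2}+\dots+(-1)^{i-1}$. The real solutions of \eqref{e:system} are
\[
T=kp^{r-1},\qquad n_i=kp^{r-1-i}Z_i\quad(i<r),\qquad n_r=\frac{kd'Z_r}{d^2}\qquad(k\in\RR).
\]
As $p$ and $Z_{r-1}$ are coprime, $n_1$ and $n_{r-1}$ are both integers only if $k\in\ZZ$. Modulo $a$, we have $p\equiv-1$, $Z_r\equiv\pm r$, and $d'\equiv1$. So $d'Z_r$ is coprime to $d$. Hence all $n_i$ are integers if and only if $k\in d^2\ZZ$.

Take $k=d^2$, so that $n_1=d^2p^{r-2}$. Let $t_1=T/d\ge1$, and let $t_2$ be the last row sum of $A$. All column sums of $A$ are at most $1$. Thus $(A,t)$ is admissible and $u\in M'$.

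We claim that any admissible pair $(\tilde A,\tilde t)$ with image $u$, on any number of columns, equals $(A,t)$. The sum of the columns of $u$ is $\tilde t_1(b_1+\dots+b_r)+\tilde t_2b_{r+1}$, and these two vectors are linearly independent. So $\tilde t=t$, and $\tilde A$ has the same row sums as $A$.

If $u_j=y_i$, let $\phi_j$ be the linear form on $\RR^2$ with $\phi_j(b_i)=|b_i|$ and $\phi_j(b_{i+1})=|b_{i+1}|$. Then $\phi_j(b_l)<|b_l|$ for all other $l$, since $b_l$ lies outside $\cone(b_i,b_{i+1})$. If $u_j=0$, let $\phi_j=0$. We obtain
\[
\sum_{l,j}\tilde A_{lj}\big(|b_l|-\phi_j(b_l)\big)
=\sum_{l,j}A_{lj}|b_l|-\sum_j\phi_j(u_j)=0.
\]
Hence $\tilde A$ is supported within the support of $A$. The claim follows from the linear independence of $b_i$ and $b_{i+1}$.

Now let $u=u'+u''$ in $M'$, and lift both summands to admissible pairs. By the claim, their matrices $A'$ and $A''$ add up to $A$. Since $y_i$ is irreducible in $\cone(b_i,b_{i+1})\cap\ZZ^2$, each column of $A'$ is either zero or the corresponding column of $A$. The multiplicities of the $y_i$ in $u'$ therefore form an integer solution of \eqref{e:system} with $0\le k\le d^2$. Thus $u'=0$ or $u'=u$.
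\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
For large $\Delta$, choose $a\equiv1\pmod r$ with $\Delta/(2r)\le a\le\Delta/r$. Consider the surjection
\[
\theta\colon\ZZ^c\to\ZZ^2,\qquad \theta(x)=\Big(\sum_{l=1}^{c-1}a^{l-1}x_l,\ x_c\Big).
\]
Its kernel has the basis $z_l=a\eb_l-\eb_{l+1}$, $1\le l\le c-2$. The vectors
\[
\hat b_i=\eb_1-(r-i)a\eb_{c-1}+a\eb_c\quad(i\in[r]),\qquad
\hat b_{r+1}=\eb_1+a(\eb_1+\dots+\eb_{c-1})-\eb_c
\]
satisfy $\theta(\hat b_i)=b_i$. Let $G$ consist of the matrix with columns $\hat b_1,\dots,\hat b_r$ and the one-column matrices $\hat b_{r+1},z_1,\dots,z_{c-2}$. All entries are at most $ra\le\Delta$ in absolute value.

The $b_i$ lie in an open half-plane, and the $z_l$ are linearly independent elements of $\ker\theta$. So some linear form on $\RR^c$ is positive on all $\hat b_i$ and $z_l$. Applying it to the sum of the columns shows that $C$ is pointed. This proves (i).

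Apply $\theta$ columnwise. Then $\theta(M)\subseteq M'$. The irreducible element $u$ of Lemma~\ref{l:plane} has a real preimage $x\in C$ and an integral preimage $y$. Each column of $y-x$ is a real combination of the $z_l$. After adding large integer multiples of the $z_l$ to finitely many columns of $y$, we have $y-x\in C$, and so $y\in M$.

In any expression of $y$ as a sum of elements of $M$, one summand must map to $u$. This summand has at least $d^2p^{r-2}\ge2^{2-r}a^{cr}$ nonzero columns, because $p\ge d/2$. Since $a\ge\Delta/(2r)$, this proves (ii).
\end{proof}

\section{Sharp bounds for one row}
\label{s:one-row}

For $I=\NN$, the growth is linear and does not depend on the number of generators. If $C$ is not pointed, then $M$ is equivariantly generated by vectors of norm at most $2$, by \cite[Corollary 5.9]{Le}. We therefore assume that $C$ is pointed. Let $\Hc_n$ denote the Hilbert basis of $M_n$, that is, its set of irreducible elements.

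\begin{theorem}
\label{t:one-row}
Let $r\ge2$, and let $G\subseteq\ZZ^r\setminus\{0\}$ be a nonempty finite set such that $C$ is pointed. For any $p\ge4r-4$, put $q=\max\{p,\|\Hc_p\|\}$. Then $\Hc_q$ is a $\Sym(n)$-equivariant generating set of $M_n$ for all $n\ge q$. In particular,
\[
\ind(\M)\le(4r-4)\|G\|.
\]
\end{theorem}

The choice $p=3r^2$ recovers \cite[Proposition 6.2]{Le}. We follow the strategy of that paper. The improvement comes from the next lemma, which replaces a counting argument by majorization.

Let $s$ denote the sum of all entries. Averaging over $\Sym(r)$ shows that, in a pointed cone $C$, the numbers $s(g)$ for $g\in G$ are nonzero and have the same sign. We may assume that they are positive.

\begin{lemma}
\label{l:merge}
Let $n\ge4r-4$. Then $C\cap\RR^n=C_n$. Moreover, every $u\in C_{n+1}$ satisfies, after a permutation of its entries,
\[
u_nu_{n+1}\ge0\quad\text{and}\quad(u_1,\dots,u_{n-1},u_n+u_{n+1})\in C_n.
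\]
\end{lemma}

\begin{proof}
Let $S_i(u)$ be the largest sum of at most $i$ entries of $u$. It is sublinear in $u$ and concave in $i$. Write $u\prec w$ if $s(u)=s(w)$ and $S_i(\pm u)\le S_i(\pm w)$ for all $i$ and both signs. For $u\in\RR^n$, the sum of the $i$ largest of its $n$ entries is
\[
\min\{S_i(u),\ s(u)+S_{n-i}(-u)\}.
\]
So if $u,w\in\RR^n$ and $u\prec w$, then $w$ majorizes $u$ in the usual sense. Rado's theorem \cite{Ra} then gives $u\in\conv(\Sym(n)(w))$.

Each $g\in G$ has at most $r$ positive and at most $r-1$ negative entries. Pad it with zeros and sort it decreasingly to get $\tilde g\in\ZZ^{2r-1}$. The first $r$ entries of $\tilde g$ are nonnegative, and the others are nonpositive. For $u=\sum_l\lambda_l\sigma_l(g_l)\in C$ with $\lambda_l\ge0$ and $g_l\in G$, put $w=\sum_l\lambda_l\tilde g_l\in C_{2r-1}$. Then
\[
S_i(\pm w)=\sum_l\lambda_lS_i(\pm g_l)\ge S_i(\pm u),
\]
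so $u\prec w$. As $n\ge2r-1$, this proves that $C\cap\RR^n=C_n$. The second assertion follows at once if $u\in C_{n+1}$ has a zero entry.

Otherwise, $u$ has at least $2r$ positive or at least $2(r-1)$ negative entries. After replacing $(u,w)$ by $(-u,-w)$ in the second case, $w$ has at most $a$ positive entries and $u$ has $P\ge2a$ positive entries, for some $a\ge1$. Let $\delta$ be the sum of the two smallest positive entries of $u$, and let $u'$ arise by merging these two entries. It suffices to prove that $u'\prec w$.

The negative entries are unchanged. For $i\ge a$, we have $S_i(u')\le S_P(u)\le S_P(w)=S_i(w)$. For $1\le i<a$, put $h=a-i+1$. By concavity,
\[
S_i(w)\ge\Big(1-\frac1h\Big)S_{i-1}(w)+\frac1hS_a(w)
\ge S_{i-1}(u)+\frac{S_P(u)-S_{i-1}(u)}h.
\]
The last numerator is the sum of $P-i+1\ge2h$ positive entries of $u$, so it is at least $h\delta$. Therefore
\[
S_i(u')\le\max\{S_i(u),\ S_{i-1}(u)+\delta\}\le S_i(w),
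\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one-row}]
Let $n\ge4r-4$ and $u\in\Hc_{n+1}$. Permute $u$ as in Lemma~\ref{l:merge}, and let $u'\in M_n$ be the merged vector. Then $\|u'\|=\|u\|$. As in \cite[Corollary 4.5]{Le}, we show that $u'$ is irreducible.

Suppose that $u'=x+y$ with nonzero $x,y\in M_n$. Since $u_n$ lies between $0$ and $x_n+y_n$, we can write $u_n=\xi+\eta$, where $\xi$ is an integer between $0$ and $x_n$, and $\eta$ is an integer between $0$ and $y_n$. The nonzero vector $(x_1,\dots,x_{n-1},\xi,x_n-\xi)$ is a convex combination of two permutations of $(x,0)$, so it lies in $M_{n+1}$. The same holds for the vector formed from $y$ and $\eta$. These two vectors sum to $u$, a contradiction. Hence $\|\Hc_{n+1}\|\le\|\Hc_n\|$.

For $n\ge q$, every element of $\Hc_n$ thus has at most $\|\Hc_p\|\le q$ nonzero entries. A permutation of it lies in $C\cap\ZZ^q=M_q$ and is irreducible there. This proves the first assertion.

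By Carath\'eodory's theorem, an element of $\Hc_p$ is a nonnegative combination of at most $p$ elements of $\Sym(p)(G)$. Irreducibility forces all coefficients to be at most $1$. So $\|\Hc_p\|\le p\|G\|$, and we may take $p=4r-4$.
\end{proof}

Linear growth in $\|G\|$ is necessary by \cite[Example 6.4]{Le}. The factor $r$ is necessary as well.

\begin{proposition}
\label{p:one-row}
For every $r\ge3$, there are finite sets $G\subseteq\ZZ^r$ with $\|G\|$ arbitrarily large such that $C$ is pointed and $\ind(\M)\ge(r-1)\|G\|/13$.
\end{proposition}

\begin{proof}
Let $v=(r,r+1,\dots,2r-1,2r-1,\dots)\in\RR^\NN$, which is constant from the $r$-th entry on. The lattice $\Lambda=\{x\in\ZZ^r\mid\langle x,v\rangle=0\}$ has rank $\ell=r-1$. Put
\[
U=\{x\in\RR\Lambda\mid x_1>\dots>x_{r-1}>0\}.
\]
Every $x\in U$ satisfies $x_r<0$, $s(x)>0$, and $\|x\|\le3|x_r|$. Furthermore,
\[
\langle\sigma(x),v\rangle=(2r-1)s(x)-\sum_{i=1}^{r-1}\sum_{j=1}^i\sigma(x)_j\ge\langle x,v\rangle=0,
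\]
with equality if and only if $\sigma$ fixes $1,\dots,r-1$.

Extend a primitive vector $b\in U\cap\Lambda$ to a basis $b,z_1,\dots,z_{\ell-1}$ of $\Lambda$. For a large integer $T$, the vectors $f_i=Tb+z_i$ for $i<\ell$ and $f_\ell=(T+1)b+z_1$ form another basis. Set
\[
f=2f_\ell+\sum_{i<\ell}(-1)^if_i,\qquad
G=\{f_1,\dots,f_{\ell-1},f\},\qquad
h=\frac12\sum_{g\in G}g\in\Lambda.
\]
As $T\to\infty$, we have $f=Tb+O(1)$ or $f=2Tb+O(1)$. So $G\subseteq U$ for large $T$, and $C$ is pointed. Also,
\[
|h_r|\ge\tfrac\ell2T|b_r|-O(1),\qquad\|G\|\le6T|b_r|+O(1),
\]
which gives $|h_r|\ge\ell\|G\|/13$ for large $T$. The set $G$ is a basis of a sublattice of index $2$ in $\Lambda$. The coordinates of an element of $\Lambda$ in this basis lie either all in $\ZZ$ or all in $\frac12+\ZZ$. Hence $h$ is irreducible in $\cone(G)\cap\ZZ^r$.

Let $u=(h_1,\dots,h_{r-1},-1,\dots,-1)$, with $|h_r|$ entries equal to $-1$. This is an average of permutations of $h$, so $u\in M$. Since $\langle u,v\rangle=0$, every summand $x$ of $u$ in $M$ is a nonnegative combination of vectors $\sigma(g)$, where $g\in G$ and $\sigma$ fixes $1,\dots,r-1$. The map
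\[
x\mapsto\Big(x_1,\dots,x_{r-1},\sum_{j\ge r}x_j\Big)
\]
preserves $s$. It therefore sends nonzero summands of $u$ to nonzero elements of $\cone(G)\cap\ZZ^r$, and it sends $u$ to $h$. Thus $u$ is irreducible in $M$, and $\ind(\M)\ge|h_r|$.
\end{proof}

\section{Further open problems}
\label{s:problems}

Theorem~\ref{t:classification} decides when Gordan's lemma holds for all cones in a lattice. In the other lattices, individual cones may still have equivariantly finitely generated monoids, as the nonnegative orthant of $\RR^{(\NN^2)}$ shows.

\begin{problem}
Is there an algorithm that decides, for a finite set $G\subseteq\ZZ^{(\NN^2)}$, whether $M$ is equivariantly finitely generated?
\end{problem}

Our bounds have the right order in $\Delta$ for several rows, and in both $r$ and $\|G\|$ for one row. The constants remain to be found.

\begin{problem}
Determine the growth in $N$ of the best constant $K$ in Theorem~\ref{t:Gordan}. For one row, determine the least $\kappa$ such that $\ind(\M)\le(\kappa+o(1))\,r\|G\|$ for all pointed cones as $r\to\infty$. Section~\ref{s:one-row} gives $1/13\le\kappa\le4$.
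\end{problem}

\begin{thebibliography}{99}

\bibitem{AH} M. Aschenbrenner and C. J. Hillar, \emph{Finite generation of symmetric ideals}. Trans. Amer. Math. Soc. \textbf{359} (2007), 5171--5192.

\bibitem{BKO} C. Brand, M. Kouteck\'y, and S. Ordyniak, \emph{Parameterized algorithms for MILPs with small treedepth}. Proc. AAAI 2021.

\bibitem{BG} W. Bruns and J. Gubeladze, \emph{Polytopes, rings, and K-theory}. Springer, 2009.

\bibitem{CEFN} T. Church, J. S. Ellenberg, B. Farb, and R. Nagpal, \emph{FI-modules over Noetherian rings}. Geom. Topol. \textbf{18} (2014), 2951--2984.

\bibitem{DEKL} J. Draisma, R. H. Eggermont, R. Krone, and A. Leykin, \emph{Noetherianity for infinite-dimensional toric varieties}. Algebra Number Theory \textbf{9} (2015), 1857--1880.

\bibitem{EHK} F. Eisenbrand, C. Hunkenschr\"oder, and K.-M. Klein, \emph{Faster algorithms for integer programs with block structure}. Proc. ICALP 2018; arXiv:1802.06289.

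\bibitem{EW} F. Eisenbrand and R. Weismantel, \emph{Proximity results and faster algorithms for integer programming using the Steinitz lemma}. ACM Trans. Algorithms \textbf{16} (2020), Art.~5.

\bibitem{GS} V. S. Grinberg and S. V. Sevast'yanov, \emph{Value of the Steinitz constant}. Funct. Anal. Appl. \textbf{14} (1980), 125--126.

\bibitem{KLR} T. Kahle, D. V. Le, and T. R\"omer, \emph{Invariant chains in algebra and discrete geometry}. SIAM J. Discrete Math. \textbf{36} (2022); arXiv:2010.15163.

\bibitem{La} J.-L. Lambert, \emph{Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire}. C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 39--40.

\bibitem{Le} D. V. Le, \emph{On Minkowski--Weyl theorem and Gordan's lemma up to symmetry}. arXiv:2505.11786 (numbering as in the version of May 2025).

\bibitem{LR21} D. V. Le and T. R\"omer, \emph{Theorems of Carath\'eodory, Minkowski--Weyl, and Gordan up to symmetry}. arXiv:2110.10657.

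\bibitem{LR24} D. V. Le and T. R\"omer, \emph{Equivariant lattice bases}. arXiv:2309.07246.

\bibitem{LRV1} D. V. Le, T. R\"omer, and N. T. Vien, \emph{On monoids up to symmetry}. 2026, as cited in \cite{LRV2}.

\bibitem{LRV2} D. V. Le, T. R\"omer, and N. T. Vien, \emph{Duality of monoids up to symmetry}. arXiv:2606.17715.

\bibitem{OH} H. Ohsugi and T. Hibi, \emph{Normal polytopes arising from finite graphs}. J. Algebra \textbf{207} (1998), 409--426.

\bibitem{Ra} R. Rado, \emph{An inequality}. J. London Math. Soc. \textbf{27} (1952), 1--6.

\bibitem{Sch} A. Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}. Springer, 2003.

\end{thebibliography}

\end{document}
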